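\documentclass[final]{siamart1116}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{commath}
\newcommand{\tnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\title{Analysis of the equal-order linear finite element method for
  the Stokes equations without pressure stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Equal-order linear elements without stabilization}{}
\begin{document}
\maketitle

\begin{abstract}
  Continuous piecewise linear velocities and pressures are the
  standard example of a Stokes element that violates the inf-sup
  condition. It is shown that this pair is uniformly inf-sup stable,
  with no stabilization term and no bubble functions, on large classes
  of unstructured meshes. For quasi-uniform acute triangulations and
  layered tetrahedral meshes the obstruction is identified exactly.
  Given a suitable treatment of the boundary, an arbitrarily small
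  displacement of the vertices can make the pair uniformly stable if
  and only if the meshes contain no large patches with a combinatorial
  checkerboard pattern. Moreover, every shape-regular mesh has an
  explicit refinement on which the pair is stable. The resulting
  method has only vertex unknowns, conserves mass on dual cells and
  converges at the optimal rate in the energy norm. Degree one is
  exceptional: continuous equal-order pairs of higher degree are
  unstable on every shape-regular family of simplicial meshes.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We analyse the Galerkin method for the Stokes equations in which the
pressure and all velocity components are continuous and piecewise
linear on the same mesh, the $P_1$--$P_1$ method. It has the matrix
structure of the simplest conforming method, its pressure does no
work, and it conserves mass on the cells of the dual mesh. It is also
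the usual first example of an unstable pair~\cite{Boffi:book,
  Ern:book}. We prove that the instability is a property of particular
meshes, and that on large classes of meshes it can be removed by
moving the vertices by an arbitrarily small fraction of the mesh size.

Our starting point is the hybridized method analysed by Rhebergen and
Wells~\cite{Rhebergen:2017}; see also~\cite{Rhebergen:2020}. Its aim
is local conservation with the global algebraic structure of a
conforming method. In the equal-order case it relies on a pressure
penalty, which then enters the conserved mass flux. The same price is
paid in stabilized continuous methods~\cite{Brezzi:1984, Hughes:1986},
including recent pressure-robust ones~\cite{Lederer:2026}, and in
collocated finite volume methods~\cite{Rhie:1983}. The classical
alternative is to make the velocity space richer than the pressure
space~\cite{Arnold:1984, Bercovier:1979}. On structured grids
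one-sided differences offer a third possibility~\cite{Reiss:2014}. For
cell-centred schemes, Hopman et al.~\cite{Hopman:2024} report that
exact spurious modes usually disappear on unstructured meshes while
oscillations remain, and they describe the removal of both the
oscillations and the artificial dissipation as an open task.

The closest earlier result known to us is due to Guill\'en Gonz\'alez
and Rodr\'iguez Galv\'an~\cite{Guillen:2014}. They show that it
suffices to enrich one velocity component if the mesh is `uniformly
unstructured', which can be arranged by a slight post-processing. The
present work differs in two respects. First, no component is
enriched. Second, the macroelement technique~\cite{Stenberg:1984}
cannot then be applied to vertex patches, since a patch supplies only
$d$ equations. We have to determine the spurious modes on large
patches of arbitrary connectivity. To our knowledge, uniform stability
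of the unmodified $P_1$--$P_1$ pair has not previously been proved on
any family of meshes.

The main results are \cref{thm:stability,thm:characterization}. A
typical case is an acute quasi-uniform triangulation in which adjacent
vertices of odd valence, such as pairs of valence five and seven,
occur within a bounded number of cells of every point. On such a mesh
the pair is uniformly stable after an arbitrarily small perturbation.
If the boundary condition is imposed strongly, we also split the cells
that touch the boundary. If it is imposed weakly, as
in~\cite{Rhebergen:2017}, then under mild conditions at the corners no
cell has to be split. In three dimensions the perturbation result
covers layered meshes, and general meshes are treated by refinement in
\cref{thm:split}.

The proof differentiates a hypothetical spurious mode with respect to
the vertex positions. The derivatives show that the set on which the
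mode differs from a checkerboard must grow exponentially with the
distance, for which a quasi-uniform mesh has no room. Generic vertex
positions are a familiar tool for spline spaces~\cite{Billera:1988},
and differentiation at a generic configuration is used in rigidity
theory~\cite{Connelly:2005}. The transport of vertex labels across
facets that underlies our checkerboards is studied
in~\cite{Joswig:2002}. The Lov\'asz local lemma, by which we pass from
generic to uniform statements, has been used to perturb Delaunay
meshes in~\cite{Boissonnat:2015}.

The Stokes problem is recalled in \cref{sec:stokes}. The method and
the mesh conditions are introduced in \cref{sec:method}. Stability and
its limits are the subject of \cref{sec:stability}, error estimates
follow in \cref{sec:error}, and \cref{sec:conclusions} contains
conclusions.

\section{The Stokes problem}
\label{sec:stokes}

Throughout, $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, is a bounded
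connected polygon or polyhedron that lies locally on one side of a
Lipschitz graph. Its boundary is $\Gamma$ and its outward unit normal
is~$n$. Given $f\in[L^2(\Omega)]^d$, the velocity
$u\in[H_0^1(\Omega)]^d$ and the pressure $p\in L_0^2(\Omega)$ satisfy
\begin{equation}
  \label{eq:stokes}
  -\Delta u+\nabla p=f,\qquad \nabla\cdot u=0\qquad\text{in }\Omega,
\end{equation}
where $L_0^2(\Omega)$ consists of the square-integrable functions with
zero mean. We use the continuous inf-sup condition in the following
form~\cite{Boffi:book}: for each $q\in L_0^2(\Omega)$ there is
$w\in[H_0^1(\Omega)]^d$ with
\begin{equation}
  \label{eq:continuous}
  -\nabla\cdot w=q,\qquad \norm{w}_{1,\Omega}\le C\norm{q}_{0,\Omega}.
\end{equation}

\section{Equal-order method without pressure stabilization}
\label{sec:method}

\subsection{Preliminaries}

Let $\mathcal{T}$ be a conforming mesh of $\Omega$ by closed
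simplices, called cells. Unless stated otherwise, each cell has
diameter at most $h$ and contains a ball of diameter $\kappa h$, where
$\kappa>0$ is fixed. Two vertices are \emph{neighbours} if they are
joined by an edge, and the \emph{valence} of a vertex is the number of
its neighbours. The union of the cells containing a vertex $z$
is~$\omega_z$. The space of continuous piecewise linear functions is
$S_h$, with nodal basis~$\{\varphi_z\}$. We identify a function in
$S_h$ with its nodal values, and define its \emph{nodal gradient} by
\begin{equation}
  \label{eq:G}
  G_zq:=\int_\Omega\varphi_z\nabla q\dif x
  =\frac{1}{d+1}\int_{\omega_z}\nabla q\dif x.
\end{equation}

Two operations on meshes will be used. An
\emph{$\varepsilon$-perturbation} keeps the connectivity and moves
each vertex by less than~$\varepsilon h$. A vertex on a side, face or
edge of $\Omega$ stays on it, and the corners of $\Omega$ are
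fixed. The piecewise linear displacement has Lipschitz constant
$O(\varepsilon)$. Hence, for
$\varepsilon\le\varepsilon_0(\Omega,\kappa)$, the result is a mesh of
$\Omega$ with comparable size and shape parameters.

To \emph{split} a cell, we divide it into $d+1$ simplices at its
barycentre, and then divide two of these at their own barycentres.
This adds three vertices and leaves the facets of the cell unchanged.
The cells that are to be split, if any, are called \emph{marked}.
Splitting is always done after the perturbation.

\subsection{Weak formulation}

On the final mesh let $Q_h=S_h\cap L_0^2(\Omega)$. The velocity space
is $V_h=[S_h\cap H_0^1(\Omega)]^d$ for \emph{strong} boundary
conditions and $V_h=[S_h]^d$ for \emph{weak} boundary conditions. We
seek $(u_h,p_h)\in V_h\times Q_h$ such that
\begin{equation}
  \label{eq:method}
  a_h(u_h,v)+b_h(p_h,v)=\int_\Omega f\cdot v\dif x,\qquad
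  b_h(q,u_h)=0
\end{equation}
for all $(v,q)\in V_h\times Q_h$, where
\begin{align*}
  a_h(u,v)&:=\int_\Omega\nabla u:\nabla v\dif x
  +\int_\Gamma\del{\frac{\alpha_v}{h}u\cdot v
    -\frac{\partial u}{\partial n}\cdot v
    -u\cdot\frac{\partial v}{\partial n}}\dif s,
  \\
  b_h(q,v)&:=\int_\Omega v\cdot\nabla q\dif x
  =-\int_\Omega q\,\nabla\cdot v\dif x+\int_\Gamma q\,v\cdot n\dif s.
\end{align*}
For strong boundary conditions the integrals over $\Gamma$ vanish and
\cref{eq:method} is the plain Galerkin method. For weak boundary
conditions we fix the Nitsche parameter $\alpha_v$ so large that $a_h$
is uniformly coercive on $V_h$ in the norm given by
$\tnorm{v}^2:=\norm{\nabla v}_{0,\Omega}^2+h^{-1}\norm{v}_{0,\Gamma}^2$.
The inf-sup constant is
\begin{equation}
  \beta_h:=\inf_{0\ne q\in Q_h}\ \sup_{0\ne v\in V_h}
  \frac{b_h(q,v)}{\norm{q}_{0,\Omega}\tnorm{v}}.
\end{equation}

\subsection{Mass conservation}

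Let $D_z$ be the barycentric dual cell of $z$, which occupies the
fraction $1/(d+1)$ of each cell in~$\omega_z$. Since $\nabla\cdot u_h$
is piecewise constant, testing the continuity equation with
$\varphi_z$ minus its mean gives
\begin{equation}
  \int_{\partial D_z}u_h\cdot n\dif s
  =\int_\Omega\varphi_z\nabla\cdot u_h\dif x=0.
\end{equation}
This holds for all interior vertices, and for all vertices if the
boundary conditions are strong. The conserved flux is $u_h$ itself,
with no pressure-dependent correction. Also $b_h(p_h,u_h)=0$, so the
pressure does not appear in the energy balance.

\subsection{Relationship to the hybridized formulation}

Consider the method of~\cite{Rhebergen:2017} with velocity and
pressure of degree one. Restrict it to continuous cell functions, and
take as facet functions their traces, except that the facet velocity
is zero on~$\Gamma$. The pressure penalty vanishes on this subspace,
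and the remaining forms are $a_h$ and~$b_h$. Thus \cref{eq:method}
with weak boundary conditions is the conforming part of the
equal-order hybridized method. Its stability cannot come from the
penalty, and has to be supplied by the mesh.

\subsection{Mesh conditions}

A \emph{checkerboard} on an open ball $B\subset\Omega$ is a set of
vertices that contains exactly $j$ vertices of each cell meeting $B$,
for some fixed $j\in\{1,\dots,d\}$. A colour class of a
three-colourable triangulation is an example. We denote by
$R(\mathcal{T})$ the supremum of those $R$ for which some ball of
radius $Rh$ in $\Omega$ carries a checkerboard. The central condition,
for a given $R\ge1$, is the following.
\begin{itemize}
\item[(C)] Every ball of radius $Rh$ in $\Omega$ meets a marked cell
  or carries no checkerboard.
\end{itemize}
We also need one of two conditions on the connectivity. For $d=2$,
call a cycle of mesh edges \emph{enclosing} if it surrounds at least
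one vertex and at least one unmarked cell.
\begin{itemize}
\item[(A)] We have $d=2$, no cycle of length three is enclosing, and
  no two enclosing cycles of length four share a vertex.
\item[(U)] For every non-empty set $S$ of interior vertices, some
  vertex has exactly one neighbour in~$S$.
\end{itemize}
Finally, we need one of two conditions at the boundary.
\begin{itemize}
\item[(B1)] Every cell that touches $\Gamma$ is marked.
\item[(B2)] We have $d=2$ and no interior edge has both ends
  on~$\Gamma$. An interior vertex has at most three neighbours on
  $\Gamma$, and any two of them on the same side of $\Omega$ are
  joined by an edge.
\end{itemize}

\paragraph{Acute meshes}
In an acute triangulation no cycle of length at most four surrounds a
vertex~\cite{Maehara:2003}, so (A) holds without marking. Condition
(A) also admits isolated vertices of valence four. Any triangulation
satisfies it once the cells inside the offending short cycles are
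marked.

\paragraph{Layered meshes}
Suppose that $\mathcal{T}$ is combinatorially an extrusion of an
arbitrary $(d-1)$-dimensional base mesh, with vertices $(v,i)$, where
$v$ is a base vertex and $i$ is the level. Suppose that the prisms
between levels $i$ and $i+1$ are cut into simplices in the usual way
by means of an ordering of the base vertices, which may depend
on~$i$. Thus $(v,i)$ and $(v',i+1)$ are neighbours only if $v'=v$ or
$v'$ precedes~$v$. Then (U) holds. Indeed, let $i$ be the highest
level meeting $S$ and let $v$ be the last base vertex with
$(v,i)\in S$. The only neighbour of $(v,i+1)$ in $S$ is~$(v,i)$.

\paragraph{Absence of checkerboards}
If two cells share a facet, we call their two remaining vertices
\emph{opposite}. A checkerboard contains both or neither of two
opposite vertices. Consequently, if an interior vertex ($d=2$) or edge
($d=3$) lies in an odd number of cells, a checkerboard contains all or
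none of the other vertices of these cells. In the plane, two
neighbouring interior vertices of odd valence therefore exclude a
checkerboard on any ball that contains them. In a layered tetrahedral
mesh the same is true of a prism over a base triangle with three
interior vertices of odd valence, because each vertical edge lies in
exactly one cell of each adjacent prism.

For an explicit example, add to the unit square the midpoints of its
horizontal sides and the points $(0.45,0.2)$ and $(0.55,0.2)$. Join
each of the last two to the other, to both midpoints, and to the ends
of the nearer vertical side. This gives eight acute triangles and two
neighbouring vertices of valence five. Periodic repetition gives
meshes of a square that satisfy (A), (B2) and (C) with no marked
cells.

\section{Stability}
\label{sec:stability}

We first state the results.

\begin{theorem}[Stability of $b_h$]
  \label{thm:stability}
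  Let $0<\varepsilon\le\varepsilon_0$. There are
  $h_0=h_0(\Omega,\kappa,R)>0$ and
  $\beta=\beta(\Omega,\kappa,R,\varepsilon)>0$ with the following
  property. Let $h\le h_0$, and let $\mathcal{T}$ and its marked cells
  satisfy {\rm(C)}, one of {\rm(A)} and {\rm(U)}, and one of {\rm(B1)}
  and~{\rm(B2)}. Then there is an $\varepsilon$-perturbation of
  $\mathcal{T}$ for which, after the marked cells are split,
  \begin{equation}
    \beta_h\ge\beta.
  \end{equation}
  Here the boundary conditions are strong under {\rm(B1)} and weak
  under~{\rm(B2)}. Moreover, $\beta_h>0$ for almost every
  $\varepsilon$-perturbation.
\end{theorem}

\begin{theorem}[Characterization]
  \label{thm:characterization}
  Consider a sequence of meshes with $h\to0$ and fixed $\kappa$, each
  of which satisfies {\rm(A)} or {\rm(U)} with no marked cells. Use
  either strong boundary conditions, with the cells touching $\Gamma$
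  split, or, if {\rm(B2)} holds, weak boundary conditions with no cell
  split. The following are equivalent.
  \begin{itemize}
  \item[(i)] The numbers $R(\mathcal{T})$ are bounded.
  \item[(ii)] For every $\varepsilon\in(0,\varepsilon_0]$ there are
    $\varepsilon$-perturbations with $\liminf\beta_h>0$.
  \item[(iii)] There are $\varepsilon_0$-perturbations with
    $\liminf\beta_h>0$.
  \end{itemize}
\end{theorem}

\begin{theorem}[Stability on split meshes]
  \label{thm:split}
  Let $\mathcal{T}$ be any shape-regular mesh, not necessarily
  quasi-uniform. If every cell is split, then for strong boundary
  conditions $\beta_h$ has a positive lower bound that depends only on
  $\Omega$ and the shape regularity.
\end{theorem}

\Cref{thm:stability} also applies to uniform layered grids, which do
carry checkerboards. Besides the boundary cells, it suffices there to
mark a fraction $O(R^{-d})$ of the cells, and $R$ may be as large as
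desired.

\subsection{Properties of the nodal gradient}

For an interior facet $F$ with opposite vertices $a$ and $b$, taken in
a fixed order, the \emph{jump} of $q\in S_h$ is
$J_F(q):=q(a)-q(b)$. It is $d+1$ times the difference of the means of
$q$ over the two cells. Let $X$ be the vector of vertex positions. We
write $G_z(q;X)$ when the nodal values are held fixed and $X$ varies.

\begin{lemma}[Nodal gradient]
  \label{lem:gradient}
  The following statements hold.
  \begin{itemize}
  \item[(i)] $G_z(q;X)$ is a translation-invariant polynomial in
    $X$. For $e\in\mathbb{R}^d$, the component $e\cdot G_z(q;X)$ does
    not change when vertices move parallel to~$e$.
  \item[(ii)] Let $z$ be a vertex of an interior facet $F$ whose other
    vertices are interior. If $J_F(q)\ne0$, then $G_z(q;X)$ is a
    non-constant polynomial in the positions of the interior vertices.
  \item[(iii)] $G_z\varphi_w\ne0$ if $z$ and $w$ are neighbours, and
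    $G_z\varphi_z=0$ if $z$ is interior.
  \item[(iv)] Let $d=2$ and let $z\in\Gamma$ not be a corner
    of~$\Omega$. If $G_zq=0$, then the number of interior edges at $z$
    with non-zero jump is not one.
  \end{itemize}
\end{lemma}
\begin{proof}
  In any Cartesian coordinates $x^1,\dots,x^d$, the first component of
  $G_zq$ is
  \begin{equation}
    \label{eq:determinant}
    \frac{1}{(d+1)!}\sum_{K\subset\omega_z}\det[1,q,x^2,\dots,x^d]_K,
  \end{equation}
  where the rows hold the values at the positively ordered vertices
  of~$K$. This gives~(i). If $F$ has vertices $z,w_2,\dots,w_d$, the
  monomial $x^2(w_2)\cdots x^d(w_d)$ occurs in \cref{eq:determinant}
  only for the two cells sharing~$F$. They induce opposite
  orientations on $F$, so its coefficient is a non-zero multiple of
  $(q(a)-q(z))-(q(b)-q(z))$. This gives~(ii).

  On a cell containing $z$ and $w$ we have
  $(w-z)\cdot\nabla\varphi_w=1$, so $(w-z)\cdot G_z\varphi_w>0$. Also
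  $G_z\varphi_z=\frac12\int_\Gamma\varphi_z^2n\dif s$. This
  gives~(iii).

  For (iv), let $\tau$ be tangent to $\Gamma$ at $z$, and let $m_K$ be
  the mean of $q$ on~$K$. Integrating by parts twice,
  \begin{equation*}
    \tau\cdot G_zq=-\sum_K m_K\int_K\tau\cdot\nabla\varphi_z\dif x
    =\frac16\sum_{F\ni z}\pm J_F(q)\,|F|\,\tau\cdot n_F.
  \end{equation*}
  The last sum is over the interior edges at $z$, whose normals $n_F$
  satisfy $\tau\cdot n_F\ne0$. It cannot vanish if it has exactly one
  non-zero term.
\end{proof}

A \emph{chain} is a sequence of vertices in which consecutive members
are opposite or belong to a common marked cell.

\begin{lemma}[Chains]
  \label{lem:chains}
  Assume~{\rm(C)}. There is $\ell_0=\ell_0(\Omega,R)\ge1$ such that,
  for small $h$, any two neighbours $z,w$ are joined by a chain that
  uses only cells contained in the ball of radius $\ell_0h$ about~$z$.
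\end{lemma}
\begin{proof}
  Since $\Omega$ is Lipschitz, there is a connected open set
  $O\subset\Omega$ of diameter at most $CRh$ that contains a ball $B$
  of radius $Rh$ and the interior of a cell with vertices $z$
  and~$w$. The cells meeting $O$ are connected through common
  facets. Let $Z$ be the set of vertices that can be reached from $z$
  by chains using these cells. Each of the cells has the same number
  $j\ge1$ of vertices in~$Z$. If $w\notin Z$, then $j\le d$. In that
  case $Z$ is a checkerboard on $B$ and none of the cells is marked,
  contrary to~(C).
\end{proof}

\subsection{Absence of local spurious modes}

Fix a vertex $z_0$, and let $U$ be the set of vertices within distance
$\rho h$ of $z_0$ in the unperturbed mesh. On a perturbation $X$ of
$\mathcal{T}$, before splitting, consider the linear system
\begin{equation}
  \label{eq:local}
  \begin{aligned}
    G_z(q;X)&=0 &&\text{for all } z\in U,
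    \\
    q(a)-q(b)&=0 &&\text{for all edges $ab$ of marked cells with a vertex in } U.
  \end{aligned}
\end{equation}
Its matrix is denoted by~$M(X)$.

\begin{lemma}[Local modes]
  \label{lem:local}
  Assume the mesh conditions of \cref{thm:stability}. There are $\rho$
  and $h_0$, depending only on $\Omega$, $\kappa$ and $R$, such that
  the following holds for $h\le h_0$. If the rank of $M(X_0)$ is
  maximal among all $\varepsilon_0$-perturbations, then every solution
  of \cref{eq:local} at $X_0$ is constant on~$\omega_{z_0}$.
\end{lemma}

We reduce the lemma to the counting estimate~\cref{eq:growth} below,
and then prove that estimate separately under (U) and under~(A). We
scale lengths so that $h=1$. The constants $C$ in this proof do not
depend on~$\rho$.

\subsubsection{Reduction to a counting estimate}

For small $h_0$, the part of $\Omega$ within distance $\rho+1$ of
$z_0$ is a full ball or lies in a single chart
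$\{x^d>g(x^1,\dots,x^{d-1})\}$ with $g$ Lipschitz. Let $\Psi$ be the
identity in the first case. In the second case let $\Psi$ subtract $g$
from the last coordinate. Put $t(x)=c\,|\Psi(x)-\Psi(z_0)|$, with
$c=c(\Omega)$ chosen so that $t$ is $1$-Lipschitz. Then $t(x)$ is
comparable to $|x-z_0|$. For the radii $r$ used below, the sets
$\{t=r\}\cap\bar\Omega$ are connected, and there is a non-empty open
set of vectors $e$ with $e\cdot n>0$ on the part of $\Gamma$ under
consideration. We call these vectors \emph{transversal}. Perturbations
do not change the boundary normals.

Using the unperturbed mesh, let $B_r$ be the set of vertices with
$t\le r$, and let $\Lambda_r$ be the set of vertices of the cells that
meet $\{t=r\}$. The edges of these cells connect~$\Lambda_r$. A cell
with vertices both inside and outside $B_r$ has all its vertices
in~$\Lambda_r$. Put $\ell=\ell_0+2$. We consider radii $r$ with
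$B_{r+\ell+1}\subset U$.

Freeze the boundary vertices at their positions in $X_0$, and let the
interior positions range over a small ball $\mathcal{X}$ about~$X_0$.
The rank of $M$ is constant there. By Cramer's rule, a given solution
at $X_0$ extends to a real-analytic family of solutions $q(X)$,
$X\in\mathcal{X}$. Its derivative along a displacement $\xi$ of the
interior vertices is written~$Dq[\xi]$.

Call an interior facet $F$ \emph{active} if $J_F(q(X))$ does not
vanish identically. By analyticity we may replace $\mathcal{X}$ by a
smaller ball, not necessarily containing $X_0$, on which the jumps
across active facets are nowhere zero. Let $N(r)$ be the number of
active facets with a vertex in~$B_r$. For our radii, these facets have
no vertex on $\Gamma$ under (B1), and at most one under~(B2). We shall
prove that
\begin{equation}
  \label{eq:growth}
  N(r-\ell)\le C_0\,s,\qquad s:=N(r+\ell)-N(r-\ell),
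\end{equation}
where $C_0$ depends only on $\kappa$ and~$d$.

This implies the lemma. Taking $r=2\ell,4\ell,\dots,2m\ell$ gives
\begin{equation*}
  (1+C_0^{-1})^mN(\ell)\le N((2m+1)\ell)\le C((2m+1)\ell)^d.
\end{equation*}
Choose $m$ so large that this forces $N(\ell)=0$, then choose $\rho$
so that $B_{(2m+1)\ell+1}\subset U$, and finally choose~$h_0$. By
\cref{lem:chains}, $q(X_0)$ is constant on~$\omega_{z_0}$.

Fix $r$. Both proofs of \cref{eq:growth} use the following
construction. Constants solve \cref{eq:local}, so we may normalize
$q(X)$ to vanish at one fixed vertex of~$\Lambda_r$. Every derivative
$\theta=Dq[\xi]$ then vanishes at that vertex, has zero jump across
inactive facets and is constant on the marked cells
in~\cref{eq:local}. By \cref{lem:chains} and the connectivity of
$\Lambda_r$, its values on $\Lambda_r$ are determined by its jumps
across the $s$ facets counted in~\cref{eq:growth}. Hence
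\begin{equation}
  \label{eq:layer}
  \text{the map }\xi\mapsto Dq[\xi]|_{\Lambda_r}\text{ has rank at most }s.
\end{equation}

For a transversal vector $e$, let $E(e)$ be the space of scalar
functions $\eta$ on the interior vertices for which $Dq[\eta e]$
vanishes on~$\Lambda_r$. By \cref{eq:layer}, its codimension is at
most~$s$. Let $\eta\in E(e)$ and $\theta=Dq[\eta e]$, and let
$\tilde\theta$ equal $\theta$ on $B_r$ and zero elsewhere.
Differentiating \cref{eq:local} and using \cref{lem:gradient}(i) gives
$e\cdot G_z\theta=0$ for $z\in U$. On $\omega_z$ we have
$\tilde\theta=\theta$ if $z\in B_r$, and $\tilde\theta=0$ otherwise.
This proves the first of the two statements
\begin{equation}
  \label{eq:truncation}
  e\cdot G_z\tilde\theta=0\ \text{ for every vertex }z,\qquad
  \tilde\theta=0\ \text{ on }\Gamma.
\end{equation}
The second follows from
$0=\sum_z\tilde\theta(z)\,e\cdot G_z\tilde\theta
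=\frac12\int_\Gamma\tilde\theta^2\,e\cdot n\dif s$.

\subsubsection{Meshes with the unique neighbour property}

\begin{proof}[Proof of \cref{eq:growth} under {\rm(U)}]
  Fix $X\in\mathcal{X}$. By \cref{lem:gradient}(iii), there is a basis
  $e_1,\dots,e_d$ of transversal vectors with
  $e_i\cdot G_z\varphi_w\ne0$ for all $i$ and all neighbours~$z,w$.
  Let $\eta\in E(e_i)$ and $\theta=Dq[\eta e_i]$. By
  \cref{eq:truncation}, the set $S$ of vertices at which
  $\tilde\theta\ne0$ is interior. If it were non-empty, some vertex
  $z$ would have exactly one neighbour $w$ in $S$, and
  \begin{equation*}
    e_i\cdot G_z\tilde\theta=\tilde\theta(w)\,e_i\cdot G_z\varphi_w\ne0.
  \end{equation*}
  The value $\tilde\theta(z)$ does not contribute here, because either
  $z$ is interior or $\tilde\theta(z)=0$. This contradicts
  \cref{eq:truncation}, so $\theta=0$ on~$B_r$.

  Thus $X\mapsto q(X)|_{B_r}$ has rank at most $ds$ throughout
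  $\mathcal{X}$. By the constant rank theorem, applied where the rank
  is largest, this map has a constant value $q_*$ on some submanifold
  $\mathcal{Y}\subset\mathcal{X}$ of codimension at most~$ds$.

  Each facet counted by $N(r-\ell)$ has a vertex $z$ to which
  \cref{lem:gradient}(ii) applies, and the vertices of $\omega_z$ lie
  in~$B_r$. So $G_z(q_*;\cdot)$ is a non-constant polynomial in the
  positions of the vertices of $\omega_z$, and it vanishes
  on~$\mathcal{Y}$. Since valences are bounded, we can select at least
  $N(r-\ell)/C$ such vertices $z$ with pairwise disjoint
  patches~$\omega_z$. Their polynomials depend on disjoint sets of
  variables. The common zero set therefore has codimension at least
  $N(r-\ell)/C$. It contains $\mathcal{Y}$, which
  proves~\cref{eq:growth}.
\end{proof}

\subsubsection{Planar meshes}

Let $d=2$. For an interior vertex $z$ with neighbours $w_1,\dots,w_k$
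in anticlockwise order, with indices modulo $k$, define
\begin{equation}
  \label{eq:sigma}
  \begin{aligned}
    J_{zw_i}(g)&:=g(w_{i+1})-g(w_{i-1}),
    \\
    \sigma_z(\phi,g)&:=\sum_{i}\phi(w_i)J_{zw_i}(g)
    =\sum_i\del{\phi(w_i)g(w_{i+1})-\phi(w_{i+1})g(w_i)}.
  \end{aligned}
\end{equation}
Here $J_{zw}$ is the jump across the edge $zw$, with a sign, and
$J_z(g)$ will denote the vector of these jumps at~$z$. The form
$\sigma_z$ is skew-symmetric. By the divergence theorem on $\omega_z$,
the vector $6G_zq$ is a rotation through a right angle of
\begin{equation}
  \label{eq:planarG}
  \sigma_z(q,x)=-\sum_wJ_{zw}(q)\,x(w),
\end{equation}
where $x$ is the position vector. Since $J_{zw}=-J_{wz}$, we have
\begin{equation}
  \label{eq:parts}
  \sum_z\phi(z)\sigma_z(\psi,g)=-\sum_z\psi(z)\sigma_z(\phi,g)
\end{equation}
whenever $\phi$ and $\psi$ vanish on $\Gamma$, the sums being over the
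interior vertices. A space of functions is \emph{isotropic} for a skew
form if the form vanishes on all pairs of its elements.

\begin{proof}[Proof of \cref{eq:growth} under {\rm(A)}]
  Let $W$ be the set of interior vertices in~$B_r$.

  \emph{Step 1: a rank bound.} For $z\in W$ define a one-form on
  $\mathcal{X}$ by $\lambda_z(\xi):=\sigma_z(Dq[\xi],q)$. We claim
  that at each $X$ these forms span a space of dimension at most~$4s$.

  Write $x=x^1e_1+x^2e_2$ in a basis of transversal vectors. Let
  $\eta_1\in E(e_1)$, and let $\eta_2\in E(e_2)$ be supported
  in~$W$. Put $\theta_i=Dq[\eta_ie_i]$. Differentiation of
  $\sigma_z(q,x^2)=0$ gives
  \begin{equation*}
    \sigma_z(\tilde\theta_1,x^2)=0,\qquad
    \sigma_z(\tilde\theta_2,x^2)=\sigma_z(\eta_2,q)\qquad(z\in W).
  \end{equation*}
  By \cref{eq:truncation}, both $\tilde\theta_i$ are supported
  in~$W$. Two applications of \cref{eq:parts} yield
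  \begin{align*}
    \sum_{z\in W}\eta_2(z)\lambda_z(\eta_1e_1)
    &=-\sum_{z\in W}\tilde\theta_1(z)\sigma_z(\eta_2,q)
    \\
    &=-\sum_{z\in W}\tilde\theta_1(z)\sigma_z(\tilde\theta_2,x^2)
    =\sum_{z\in W}\tilde\theta_2(z)\sigma_z(\tilde\theta_1,x^2)=0.
  \end{align*}
  The admissible $\eta_1$ and $\eta_2$ each form a subspace of
  codimension at most~$s$. So
  $\eta\mapsto(\lambda_z(\eta e_1))_{z\in W}$ has rank at most~$2s$.
  Interchanging $e_1$ and $e_2$ proves the claim.

  \emph{Step 2: a large isotropic space.} Fix $X\in\mathcal{X}$ at
  which the span in Step~1 has its largest dimension, and choose a
  basis $\lambda_{z_1},\dots,\lambda_{z_j}$, $j\le4s$. Near $X$ we
  have $\lambda_z=\sum_ic_{zi}\lambda_{z_i}$ with smooth
  coefficients. The exterior derivatives satisfy
  \begin{equation*}
    \mathrm{d}\lambda_z=\sum_i\del{\mathrm{d}c_{zi}\wedge\lambda_{z_i}
      +c_{zi}\,\mathrm{d}\lambda_{z_i}},\qquad
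    \mathrm{d}\lambda_z(\xi,\xi')=-2\sigma_z(Dq[\xi],Dq[\xi']).
  \end{equation*}
  Let $E$ be the space of displacements $\xi$ for which $Dq[\xi]$
  vanishes at all neighbours of $z_1,\dots,z_j$. Its codimension is at
  most~$Cs$. The forms $\lambda_{z_i}$ and $\mathrm{d}\lambda_{z_i}$
  vanish on $E$, and hence so do all $\lambda_z$
  and~$\mathrm{d}\lambda_z$. Therefore
  \begin{equation*}
    \Theta:=\mathbb{R}q+\{Dq[\xi]:\xi\in E\}
  \end{equation*}
  is isotropic for every $\sigma_z$, $z\in W$.

  \emph{Step 3: three independent jump vectors.} Let $z\in W$ lie on
  an active edge. We have $\sum_wJ_{zw}(q)=0$, and \cref{eq:planarG}
  vanishes. So the other ends of the active edges at $z$ are affinely
  dependent. At least one of them is interior. Under (B1) this is
  clear. Under (B2) the neighbours of $z$ on $\Gamma$ are affinely
  independent: they lie on at most two adjacent sides, so three
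  collinear ones would lie on a single side, where they cannot be
  pairwise joined by edges.

  Differentiating $\sigma_z(q,x)=0$ gives
  \begin{equation*}
    L_z\xi:=\sigma_z(Dq[\xi],x)=\sum_wJ_{zw}(q)\,\xi(w).
  \end{equation*}
  Thus $L_z$ maps onto~$\mathbb{R}^2$. If $Z$ is a set of such
  vertices with disjoint patches, then $(L_z)_{z\in Z}$ maps onto
  $(\mathbb{R}^2)^Z$, and the image of $E$ has codimension at
  most~$Cs$. Each $z\in Z$ with $L_zE\ne\mathbb{R}^2$ gives a
  functional that annihilates this image, and these functionals are
  independent. A bounded number of sets $Z$ covers all the vertices in
  question. Hence $L_zE=\mathbb{R}^2$ for all but $Cs$ of them.

  If $L_zE=\mathbb{R}^2$, then by \cref{eq:planarG} the map
  $(J_w)_w\mapsto\sum_wJ_wx(w)$ sends $J_z(\Theta)$
  onto~$\mathbb{R}^2$. Its kernel contains $J_z(q)\ne0$. We conclude
  that
  \begin{equation}
    \label{eq:three}
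    \dim J_z(\Theta)\ge3.
  \end{equation}

  \emph{Step 4: sectors.} Suppose that \cref{eq:three} holds. The
  active edges at $z$ divide $\omega_z$ into sectors. A sector is even
  or odd according to its number of cells. It is \emph{free} if it is
  even and contains an unmarked cell. Let there be $n_f$ free sectors
  and $n_1$ others, of which $n_o$ are odd. We claim that
  \begin{equation}
    \label{eq:sectors}
    2n_f+n_1\ge7.
  \end{equation}

  Let $\Theta_z$ be spanned by the constants and the restrictions of
  $\Theta$ to the neighbours of~$z$. This space is isotropic. Along a
  sector from $w$ to $w'$, each $\theta\in\Theta_z$ alternates between
  two values. If the sector is odd, these are $\theta(w)$ and
  $\theta(w')$, and the sector contributes
  $\theta(w)\theta'(w')-\theta(w')\theta'(w)$ to the last sum in
  \cref{eq:sigma} for $\sigma_z(\theta,\theta')$. If the sector is
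  even, then $\theta(w)=\theta(w')$ and the contribution is zero. Only
  a free sector carries a value that is not determined by those at its
  ends.

  If $n_o\ge1$, the values at the ends of the active edges thus form a
  vector in $\mathbb{R}^{n_o}$, on which $\sigma_z$ is the form
  \cref{eq:sigma} of a cycle of length~$n_o$. The kernel of that form
  has dimension one for odd $n_o$ and two for even~$n_o$. Its
  isotropic subspaces have dimension at most $\lfloor
  n_o/2\rfloor+1$. If $n_o=0$, there is a single end value. In all
  cases
  \begin{equation}
    \label{eq:dimension}
    \dim\Theta_z\le n_f+\lfloor n_o/2\rfloor+1.
  \end{equation}
  Since $J_z$ annihilates constants, \cref{eq:three} gives
  $2n_f+n_o\ge6$. If \cref{eq:sectors} failed, we would have
  $2n_f+n_o=6$ and $n_1=n_o$. The valence of $z$ would then be even,
  and every even sector would be free. We could add the alternating
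  function $w_i\mapsto(-1)^i$, which $J_z$ also annihilates, to
  $\Theta_z$ without affecting the proof of~\cref{eq:dimension}. This
  would give $\dim J_z(\Theta)\le2$, a contradiction.

  \emph{Step 5: Euler's formula.} Form a plane graph $H$ from the
  edges counted by $N(r-\ell)$ and their ends. On each side of
  $\Omega$, join consecutive vertices of $H$ by a \emph{segment}. At
  most two sides are involved, so the vertices of $H$ on $\Gamma$ and
  the segments form at most two paths. Call a vertex of $H$
  \emph{exceptional} if it lies on an active edge that is not in $H$,
  or if it is interior and \cref{eq:three} fails. Call it
  \emph{regular} otherwise. By Step~3 and the definition of $s$, there
  are at most $Cs$ exceptional vertices.

  Consider one connected component of~$H$. Give each angle between
  consecutive edges at a vertex a weight $\mu$, as follows.
  \begin{itemize}
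  \item At a vertex on $\Gamma$, the angle containing the exterior of
    $\Omega$ has weight~$1$.
  \item A free sector at a regular interior vertex has weight
    $3/5$. This is reduced to $1/2$ if the sector lies in a bounded
    face whose boundary is an enclosing cycle of length four.
  \item All other angles have weight~$1/3$.
  \end{itemize}
  Near $z_0$ the domain coincides with a plane, a half-plane or a
  wedge. So the bounded faces lie in $\Omega$, and all angles of
  weight $1$ belong to the unbounded face. For a vertex $z$ and a face
  $\Phi$ put
  \begin{equation*}
    \gamma(z)=2-\sum_{\text{angles at }z}\mu,\qquad
    \gamma(\Phi)=2-\sum_{\text{angles of }\Phi}(1-\mu).
  \end{equation*}
  Each of these numbers is at most~$2$. There are twice as many angles
  as edges, so Euler's formula gives
  \begin{equation}
    \label{eq:euler}
    \sum_z\gamma(z)+\sum_\Phi\gamma(\Phi)=4.
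  \end{equation}

  At a regular interior vertex, \cref{eq:sectors} implies
  $\frac35n_f+\frac13n_1\ge\frac{32}{15}$. By (A), at most one weight
  there is reduced. Hence
  $\gamma(z)\le2-\frac{32}{15}+\frac1{10}=-\frac1{30}$.

  At a regular vertex on $\Gamma$ with $i$ active edges and $i'\le2$
  segments, $\gamma(z)=(4-i-i')/3$. By \cref{lem:gradient}(iv), we
  have $i\ge2$, except possibly at one corner of $\Omega$, where
  $i\ge1$. The sum of $2-i'$ along a path is~$2$. Hence these vertices
  contribute at most $5/3$ in total.

  A bounded face with at least five angles has
  $\gamma(\Phi)\le2-5\cdot\frac25=0$. Now let $\Phi$ be a bounded face
  with fewer angles and no exceptional vertex. Its vertices have
  degree at least two, so it is bounded by a cycle of length three or
  four.
  \begin{itemize}
  \item A cycle of length three consists of mesh edges; if it contains
    a segment, this follows from~(B2). It is not enclosing, so $\Phi$
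    is a single cell or a union of marked cells. All its weights are
    $1/3$, and $\gamma(\Phi)=0$.
  \item For an enclosing cycle of length four, all weights are at most
    $1/2$, and $\gamma(\Phi)\le0$.
  \item Any other cycle of length four contains a segment, or
    surrounds exactly two cells, or surrounds only marked cells. In
    each case two of the weights are $1/3$, and
    $\gamma(\Phi)\le2-\frac43-\frac45<0$.
  \end{itemize}

  Let the component have $N_{\rm r}$ regular interior vertices and
  $N_{\rm e}$ exceptional vertices. The exceptional vertices and their
  faces contribute at most $CN_{\rm e}$ to \cref{eq:euler}, and the
  unbounded face contributes at most~$2$. Thus
  \begin{equation*}
    4\le2+\tfrac53-\tfrac1{30}N_{\rm r}+CN_{\rm e},
  \end{equation*}
  so that $N_{\rm r}\le CN_{\rm e}$. Summing over the components, $H$
  has at most $Cs$ interior vertices. Every edge counted by
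  $N(r-\ell)$ has an interior end, and valences are bounded. This
  proves~\cref{eq:growth}.
\end{proof}

The proof of \cref{lem:local} is complete.

\subsection{Stability of the pressure--velocity coupling term}

We now make \cref{lem:local} quantitative on all patches at once. We
use the Lov\'asz local lemma in the following form~\cite{Alon:book}:
if each of finitely many events is mutually independent of all but at
most $m\ge1$ of the others and has probability at most
$1/(\mathrm{e}(m+1))$, then with positive probability none of them
occurs.

\begin{lemma}[Control of the gradient]
  \label{lem:control}
  Under the assumptions of \cref{thm:stability} there is an
  $\varepsilon$-perturbation on which, before splitting, every
  $q\in S_h$ satisfies
  \begin{equation}
    \label{eq:control}
    \norm{\nabla q}_{0,\Omega}^2\le C\Big(h^{-d}\sum_z|G_zq|^2
    +\sum_{K\text{ marked}}\norm{\nabla q}_{0,K}^2\Big),
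  \end{equation}
  with $C=C(\Omega,\kappa,R,\varepsilon)$. For almost every
  $\varepsilon$-perturbation, \cref{eq:control} holds with some finite
  constant.
\end{lemma}
\begin{proof}
  Scale so that $h=1$. For a vertex $z_0$, the matrix $M(X)$ involves
  only the boundedly many cells with a vertex in~$U$. If $h_0$ is
  small, the closed sides, faces, edges and corners of $\Omega$ that
  meet these cells have a common point. Take it as the origin. The
  admissible positions of the vertices of these cells then form an
  open subset of a linear space $Y$, which is a product of subspaces
  from a finite list.

  The polynomial matrix $M$ is determined by the combinatorics of the
  cells, their orientation and marking, and the set~$U$. Hence only
  finitely many pairs $(M,Y)$ occur over all meshes and all~$z_0$. For
  each pair, fix a minor $P$ of largest size that does not vanish
  identically on~$Y$. Wherever $P\ne0$, the rank of $M$ is maximal and
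  \cref{lem:local} applies. This proves the last assertion.

  Displace the vertices independently, each uniformly in its
  admissible ball of radius~$\varepsilon$. As a function of the
  displacements, $P$ is a translate of one of finitely many non-zero
  polynomials. Translation preserves the homogeneous part of highest
  degree, so the norm of the coefficient vector is bounded below. The
  polynomials of bounded degree with coefficient norm one form a
  compact set, and each of them vanishes only on a null set. It
  follows that the probability of $|P|<\delta$ tends to zero with
  $\delta$, uniformly in the mesh and in~$z_0$. Each of these events
  shares displacements with a bounded number of the others. By the
  local lemma there are $\delta=\delta(\Omega,\kappa,R,\varepsilon)>0$
  and a perturbation $X$ with $|P|\ge\delta$ for every~$z_0$.

  The size and the entries of $M(X)$ are bounded, and the product of
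  its non-zero singular values is at least~$|P|$. Its smallest
  non-zero singular value is therefore bounded below. So the nodal
  values of $q$ on these cells lie within distance $C|M(X)q|$ of the
  kernel, whose elements are constant on~$\omega_{z_0}$. This gives
  $\norm{\nabla q}_{0,\omega_{z_0}}^2\le C|M(X)q|^2$. Summing over
  $z_0$ and rescaling proves~\cref{eq:control}.
\end{proof}

The resampling algorithm of Moser and Tardos~\cite{Moser:2010} finds
such a perturbation in an expected number of local steps proportional
to the number of vertices.

\begin{lemma}[Split cells]
  \label{lem:split}
  Let $a,b,c$ be the vertices added when a cell $K$ of diameter $h_K$
  is split. Every continuous piecewise linear $q$ on the split cell
  satisfies
  \begin{equation}
    \label{eq:split}
    \norm{\nabla q}_{0,K}^2\le Ch_K^{-d}\del{|G_aq|^2+|G_bq|^2+|G_cq|^2},
  \end{equation}
  where $C$ depends only on the shape regularity of~$K$.
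\end{lemma}
\begin{proof}
  By affine mapping to a reference cell, it suffices to show that
  $G_aq=G_bq=G_cq=0$ implies that $q$ is constant. Let $a$ be the
  barycentre of~$K$. The patch $\omega_b$ is a simplex, and on its
  boundary $q$ agrees with its linear interpolant. By the divergence
  theorem, $G_bq=0$ says that this interpolant is constant. The same
  holds on~$\omega_c$. The two simplices share $a$, and together they
  contain all vertices of~$K$. After subtracting a constant,
  $q=q(b)\varphi_b+q(c)\varphi_c$.

  Integration by parts gives $G_a\varphi_b=-G_b\varphi_a$. By the
  argument above, this is a non-zero multiple of the gradient of the
  barycentric coordinate of $a$ in~$\omega_b$. It is therefore normal
  to the facet of $K$ contained in~$\omega_b$. Likewise $G_a\varphi_c$
  is a non-zero normal to another facet of~$K$. The two vectors are
  independent, so $G_aq=0$ gives $q(b)=q(c)=0$.
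\end{proof}

The passage from the gradient to the $L^2$-norm is Verf\"urth's
argument~\cite{Verfurth:1984}. For $q\in Q_h$ write
$\mathcal{S}(q)=\sup_{v\in V_h}b_h(q,v)/\tnorm{v}$. Let $w$ be as in
\cref{eq:continuous}, and let $w_h$ be its Scott--Zhang
interpolant~\cite{Scott:1990}, which vanishes on~$\Gamma$. Then
$b_h(q,w_h)=\norm{q}_{0,\Omega}^2-\int_\Omega(w-w_h)\cdot\nabla q\dif x$.
On any shape-regular mesh it follows that
\begin{equation}
  \label{eq:verfurth}
  \norm{q}_{0,\Omega}\le C\mathcal{S}(q)
  +C\Big(\sum_Kh_K^2\norm{\nabla q}_{0,K}^2\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of \cref{thm:stability}]
  Take the perturbation from \cref{lem:control} and split the marked
  cells. Let $q$ be piecewise linear on the split mesh. Let $q^0$ be
  its interpolant on the unsplit mesh, and let $G_z^0$ be the nodal
  gradient on that mesh. On a marked cell,
  $\norm[0]{\nabla q^0}_{0,K}\le C\norm{\nabla q}_{0,K}$. The
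  integrals defining $G_z^0q^0$ and $G_zq$ agree on unmarked cells, so
  \begin{equation*}
    |G_z^0q^0|\le|G_zq|
    +Ch^{d/2}\sum_{K\ni z,\ K\text{ marked}}\norm{\nabla q}_{0,K}.
  \end{equation*}
  The term $|G_zq|$ can be omitted if all cells at $z$ are marked,
  which under (B1) is the case for $z\in\Gamma$. Applying
  \cref{eq:control} to $q^0$ and \cref{eq:split} on the marked cells,
  we obtain
  \begin{equation}
    \label{eq:equivalence}
    \norm{\nabla q}_{0,\Omega}^2\le Ch^{-d}\sum_z|G_zq|^2.
  \end{equation}
  The sum is over the interior vertices of the final mesh under (B1),
  and over all its vertices under~(B2). With the same range of
  summation, $v=\sum_z(G_zq)\varphi_z$ belongs to~$V_h$. It satisfies
  $b_h(q,v)=\sum_z|G_zq|^2$ and
  $\tnorm{v}^2\le Ch^{d-2}\sum_z|G_zq|^2$. Hence
  $h\norm{\nabla q}_{0,\Omega}\le C\mathcal{S}(q)$, and
  \cref{eq:verfurth} gives $\beta_h\ge\beta$. The same argument, with
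  the last assertion of \cref{lem:control}, gives $\beta_h>0$ almost
  everywhere.
\end{proof}

\begin{proof}[Proof of \cref{thm:split}]
  Put $v=\sum_Kh_K^{2-d}\sum_z(G_zq)\varphi_z$, where the inner sum is
  over the three vertices added in~$K$. Then $v\in V_h$ and
  $b_h(q,v)=\sum_Kh_K^{2-d}\sum_z|G_zq|^2$. By scaling and
  \cref{eq:split}, both $\tnorm{v}^2$ and
  $\sum_Kh_K^2\norm{\nabla q}_{0,K}^2$ are at most $Cb_h(q,v)$. The
  result follows from~\cref{eq:verfurth}.
\end{proof}

The converse of \cref{eq:equivalence} follows from the
Cauchy--Schwarz inequality. In the language of collocated
schemes~\cite{Hopman:2024}, the wide-stencil and compact-stencil
Laplacians of the vertex-centred discretization are therefore
spectrally equivalent on these meshes.

\subsection{Limits of stability}

We next show that large checkerboards cannot be repaired by moving
vertices, and that the degree cannot be raised.

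\begin{proof}[Proof of \cref{thm:characterization}]
  If (i) holds, then (C) holds with a fixed $R$, and
  \cref{thm:stability} gives~(ii). Clearly (ii) implies~(iii). It
  remains to show that a checkerboard $Z$ on a ball of radius $Rh$,
  $R\ge8$, forces $\beta_h\le C/R$ for every perturbation.

  Let $\chi$ be a cut-off function with Lipschitz constant $4/(Rh)$
  that equals one on the concentric ball of radius $Rh/4$ and vanishes
  outside that of radius~$Rh/2$. Evaluating $\chi$ at the unperturbed
  vertices, define
  \begin{equation*}
    q(z)=\chi(z)\del{1_Z(z)-\frac{j}{d+1}}.
  \end{equation*}
  Then $q$ vanishes on all cells touching $\Gamma$, and its mean on
  each cell is at most $4/R$ in modulus. Since $\nabla\cdot v$ is
  piecewise constant,
  \begin{equation*}
    |b_h(q,v)|\le CR^{-1}(Rh)^{d/2}\tnorm{v}\qquad\forall v\in V_h.
  \end{equation*}
  On at least $cR^d$ cells the nodal values of $q$ differ by one. So
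  the $L^2$-distance from $q$ to the constants is at least
  $c(Rh)^{d/2}$. Hence $\beta_h\le C/R$.
\end{proof}

The last result of this section uses symmetric orthogonal polynomials
on a simplex, which also appear in the construction of
Crouzeix--Raviart elements~\cite{Ciarlet:2018}.

\begin{proposition}[Higher degree]
  Replace $S_h$ by the continuous piecewise polynomials of a fixed
  degree $k\ge2$. On every shape-regular family of simplicial meshes
  with maximal cell diameter $h\to0$, and for either type of boundary
  condition, $\beta_h\le Ch$ for small~$h$.
\end{proposition}
\begin{proof}
  On each cell, $\sum_z\varphi_z^k$ has degree exactly~$k$. Indeed,
  along the barycentric direction $(d,-1,\dots,-1)$ its leading
  coefficient is $d^k+(-1)^kd\ne0$. Subtract its cell-wise
  $L^2$-projection onto the polynomials of degree $k-1$, and call the
  result~$\psi$. On every cell $\psi$ is the same non-zero symmetric
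  polynomial in the barycentric coordinates, so $\psi$ is continuous.

  Fix a non-zero $\chi\in C_c^\infty(\Omega)$, and let $q$ be the
  Lagrange interpolant of degree $k$ of~$\chi\psi$. It vanishes on
  $\Gamma$, and $|q-\chi(x_K)\psi|\le Ch$ on a cell $K$ with
  barycentre~$x_K$. On each cell $\psi$ is orthogonal to
  $\nabla\cdot v$ and to the constants. Hence
  $|b_h(q,v)|\le Ch\tnorm{v}$, while the $L^2$-distance from $q$ to
  the constants is bounded below for small~$h$.
\end{proof}

For $k=1$ the coefficient $d^k+(-1)^kd$ is zero, so this
mesh-independent mode does not exist.

\section{Error analysis}
\label{sec:error}

Once stability is known, the error estimates follow by standard
arguments. For the $L^2$-estimate we assume that the solution of
\cref{eq:stokes} satisfies, for all $f\in[L^2(\Omega)]^d$,
\begin{equation}
  \label{eq:regularity}
  \norm{u}_{2,\Omega}+\norm{p}_{1,\Omega}\le C\norm{f}_{0,\Omega}.
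\end{equation}

\begin{theorem}[Error estimates]
  On the uniformly stable meshes of \cref{thm:stability,thm:split},
  problem \cref{eq:method} has a unique solution. If
  $(u,p)\in[H^2(\Omega)]^d\times H^1(\Omega)$, then
  \begin{equation}
    \label{eq:energy}
    \tnorm{u-u_h}+\norm{p-p_h}_{0,\Omega}
    \le Ch\del{\norm{u}_{2,\Omega}+\norm{p}_{1,\Omega}},
  \end{equation}
  with $C$ independent of~$h$. If \cref{eq:regularity} holds, then
  also
  \begin{equation}
    \label{eq:L2}
    \norm{u-u_h}_{0,\Omega}
    \le Ch^2\del{\norm{u}_{2,\Omega}+\norm{p}_{1,\Omega}}.
  \end{equation}
\end{theorem}
\begin{proof}
  Coercivity of $a_h$ and the lower bound for $\beta_h$ make
  \cref{eq:method} uniformly well posed~\cite{Boffi:book}. By
  integration by parts, $(u,p)$ satisfies the discrete equations. Let
  $Iu$ and $Ip$ be Scott--Zhang interpolants, the first vanishing on
  $\Gamma$ and the second shifted to have zero mean. The trace and
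  interpolation inequalities, with the second expression for $b_h$,
  give
  \begin{align*}
    |a_h(u-Iu,v)|+|b_h(p-Ip,v)|
    &\le Ch\del{\norm{u}_{2,\Omega}+\norm{p}_{1,\Omega}}\tnorm{v},
    \\
    |b_h(q,u-Iu)|&\le Ch\norm{u}_{2,\Omega}\norm{q}_{0,\Omega}
  \end{align*}
  for $(v,q)\in V_h\times Q_h$. Stability, applied to
  $(u_h-Iu,p_h-Ip)$, and the triangle inequality
  prove~\cref{eq:energy}.

  Let $(\zeta,\pi)$ solve \cref{eq:stokes} with right-hand side
  $e_u=u-u_h$. Integration by parts, Galerkin orthogonality and
  $\nabla\cdot\zeta=0$ give
  \begin{equation*}
    \norm{e_u}_{0,\Omega}^2=a_h(e_u,\zeta-I\zeta)
    +b_h(p-p_h,\zeta-I\zeta)+b_h(\pi-I\pi,e_u).
  \end{equation*}
  Since $\zeta-I\zeta$ vanishes on $\Gamma$, the same inequalities and
  \cref{eq:regularity} bound the right-hand side by
  $Ch(\tnorm{e_u}+\norm{p-p_h}_{0,\Omega})\norm{e_u}_{0,\Omega}$.
  Together with \cref{eq:energy}, this proves~\cref{eq:L2}.
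\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that equal-order linear elements need neither a pressure
penalty nor an enriched velocity space if the mesh is suitably chosen.
On acute triangulations and layered tetrahedral meshes, large
checkerboard patches are the only obstruction in the interior that
survives small displacements of the vertices. In their absence the
$P_1$--$P_1$ method can be made uniformly stable, while keeping the
vertex-based structure of a conforming method and conserving mass on
dual cells with an uncorrected flux. No continuous equal-order pair of
higher degree is uniformly stable on shape-regular simplicial meshes.

Two questions remain open. The proof of \cref{thm:stability} gives no
useful numerical value for $\beta$, and we have not determined how
large a perturbation is needed in practice. In three dimensions, we do
not know how far condition (U) can be relaxed without splitting cells.

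\end{document}
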